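\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tight Coreset Bounds for Fuzzy $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the optimal size of strong coresets for fuzzy $k$-means, also known as fuzzy $c$-means. For $n$ points in $\R^d$ and fuzzifier $m>1$, Bl\"omer, Brauer, and Bujna (ISAAC 2018) constructed coresets of size $\widetilde O(k^{4m-1}d\,\eps^{-3}\log n)$.

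We show that the optimal size is $\widetilde\Theta(k\eps^{-2})$ for every fixed $m>1$. Fuzzy clustering therefore has polynomially smaller coresets than hard $k$-means, which can require $\widetilde\Omega(k^{3/2}\eps^{-2})$ points. We also determine the transition between the two problems. Uniformly over $1<m\le m_0$, for any fixed $m_0$, the optimal size is
\[
\widetilde\Theta\Bigl(k\eps^{-2}\min\bigl\{(m-1)^{-2},\ \sqrt k,\ \eps^{-2}\bigr\}\Bigr).
\]
The coresets can be computed in randomized polynomial time. The upper bound combines a decomposition of the data that is stable under a concave price with a mass-preserving rounding of pairs of points.
\end{abstract}

\section{Introduction}

We study how many weighted input points are needed to preserve the fuzzy $k$-means objective.\footnote{We fix $m_0\ge2$ and assume $1<m\le m_0$. Implied constants depend only on $m_0$. Tildes hide powers of $\log(2k/\eps)$, and logarithms are binary.}

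\paragraph{Fuzzy $k$-means.}
The input is a finite set $X\subseteq\R^d$ with weights $w_x>0$. A \emph{query} is a tuple $C=(c_1,\ldots,c_k)$ of centers in $\R^d$. Each point divides its membership among the centers and pays
\[
f_C(x)=\min_{\pi\ge0,\ \sum_j\pi_j=1}\ \sum_j\pi_j^m|x-c_j|^2
=\Bigl(\sum_j|x-c_j|^{-s}\Bigr)^{-\alpha},
\qquad \alpha=m-1,\quad s=\frac2\alpha ,
\]
with $f_C(x)=0$ if $x$ is a center. We write $F_Q(C)=\sum_{x\in Q}w_xf_C(x)$ for $Q\subseteq X$, and set $F=F_X$ and $\OPT=\inf_CF(C)$.

This objective, due to Dunn~\cite{Dunn} and Bezdek~\cite{Bezdek}, is a standard model of soft clustering. Up to normalization, it is also the objective of power $k$-means~\cite{XL} and, for $m=2$, of $k$-harmonic means. It tends to the hard $k$-means objective as $m\to1$.

\paragraph{Coresets.}
A coreset can replace the input in any computation that only evaluates the objective.

\begin{definition}[Coreset]
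Let $0<\eps<1$. A subset $S\subseteq X$ with weights $w'_x\ge0$ is an \emph{$\eps$-coreset} if $\bigl|\sum_{x\in S}w'_xf_C(x)-F(C)\bigr|\le\eps F(C)$ for every query $C$.
\end{definition}

\noindent
Queries with fewer than $k$ centers are covered as well, by sending centers to infinity.

\paragraph{Coreset sizes.}
For hard $k$-means in unrestricted dimension, the optimal size is $\widetilde\Theta(\min\{k^{3/2}\eps^{-2},k\eps^{-4}\})$. The upper bounds are due to Cohen-Addad et al.~\cite{CLSS,CLSSS}, and the lower bounds to Huang, Li, and Wu~\cite{HLW} and Hu, Huang, Li, and Xu~\cite{HHLX}.

For fuzzy $k$-means, the best bound we know of is that of Bl\"omer, Brauer, and Bujna~\cite{BBB}. For $n$ unweighted points and constant success probability, they obtain size $O(k^{4m-1}d\,\eps^{-3}\log n\,(\log\log n)^2)$. At the common choice $m=2$, this grows as $k^7$. Their analysis compares the fuzzy cost with the hard cost, which can be larger by a factor of $k^{m-1}$. We are not aware of a published lower bound. This leaves two problems.

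\begin{quote}
\textbf{Problem 1.} \emph{What is the optimal coreset size for a fixed fuzzifier? Must the exponent of $k$ grow with $m$?}

\textbf{Problem 2.} \emph{How does the optimal size approach that of hard $k$-means as $m\to1$?}
\end{quote}

\subsection{Our Contributions}

We resolve both problems up to polylogarithmic factors; see Table~\ref{tab}. Throughout, let
\[
\Gamma=\min\{(m-1)^{-2},\ \sqrt k,\ \eps^{-2}\}.
\]

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Fuzzifier}&\textbf{Bound}&\textbf{Previous results}&\textbf{This work}\\\hline
fixed $m>1$&Upper&$k^{4m-1}d\,\eps^{-3}\log n$~\cite{BBB}&$k\eps^{-2}$\\
&Lower&---&$k\eps^{-2}$\\\hline
$1<m\le m_0$&Tight&---&$k\eps^{-2}\Gamma$\\\hline
$m=1$ (hard)&Tight&$k\eps^{-2}\min\{\sqrt k,\eps^{-2}\}$~\cite{CLSS,CLSSS,HLW,HHLX}&---\\\hline
\end{tabular}
\caption{Coreset sizes, up to lower-order logarithmic factors.}\label{tab}
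\end{table}

\begin{theorem}[Optimal coreset size]\label{thm:main}
Let $k\ge1$, $0<\eps<1$, and $1<m\le m_0$.
\begin{enumerate}
\item Every weighted dataset, in any dimension, has an $\eps$-coreset of size $\widetilde O(k\eps^{-2}\Gamma)$. One can be found with probability at least $0.9$ using polynomially many real operations.
\item There is an unweighted dataset, in some dimension, all of whose $\eps$-coresets have size $\widetilde\Omega(k\eps^{-2}\Gamma)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Fixed fuzzifier]
For every fixed $m>1$, the optimal worst-case coreset size for fuzzy $k$-means is $\widetilde\Theta(k\eps^{-2})$.
\end{corollary}

\noindent
The size remains $\widetilde\Theta(k\eps^{-2})$ even when $m-1$ is inverse polylogarithmic. It reaches the hard $k$-means bound at $m-1=\max\{k^{-1/4},\eps\}$. The construction of~\cite{BBB} runs in near-linear time and has integer weights; we claim neither property.

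\subsection{Technical Overview}

\paragraph{Why a $k$-means partition is not enough.}
Placing $j$ centers at the anchor of a cluster divides its cost by $j^\alpha$. A query can therefore spend many centers to make one cluster cheap and thereby make another one dominant. Samples allocated according to hard costs do not reflect this.

\paragraph{A stable decomposition.}
Let $\lambda\approx\OPT/k$ be the cost per center. A set with total squared distance $V$ from its anchor deserves $J=(V/\lambda)^{1/m}$ centers, because this choice solves $V/J^\alpha=J\lambda$. We call $1+J$ its \emph{price}. There is a partition of total price $\widetilde O(k)$, and local search makes it \emph{stable}: no part of a block can be split off at a much lower price.

Stability gives a dichotomy. If a query has $\Omega(J)$ centers near a block, these centers cap the cost of each point. If it has fewer, it cannot make most of the block cheap, so no single point carries much of the block's cost. In the second case the nearby centers also have description length only $\widetilde O(J)$.

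\paragraph{Distant centers act as one.}
The $k^{3/2}$ lower bound for hard clustering uses many distant centers, each serving a different part of one cluster. With a fixed fuzzifier this is impossible. On a ball of radius $r$, all centers at distance at least $36(1+s)r$ together act through a single linear functional on a Hilbert space. Their description length does not depend on their number. The distance threshold is the source of the factor $(m-1)^{-2}$.

\paragraph{Rounding pairs.}
We pair points within blocks and move weight across each pair in a random direction. This preserves the mass of every block and removes a constant fraction of the points. Chaining bounds the error of one round, and we iterate.

\paragraph{The lower bound.}
We use a variant of the hard $k$-means instance of~\cite{HHLX}, scaled so that the nearest center always wins by a margin that the fuzzifier cannot blur.

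\subsection{Other Related Work}

\paragraph{Soft clustering.}
Coresets are also known for soft Bregman clustering and the corresponding mixture models~\cite{LBK}. Those objectives use an exponential soft minimum, and the results do not apply to $f_C$.

\paragraph{Techniques we build on.}
Our rounding step is the pivotal step of Deville and Till\'e~\cite{DT}. Unbiased two-point summaries that preserve cluster mass exactly are used for clustering coresets in~\cite{HHLX}, and balanced pairs in~\cite{Cap}. Chaining for clustering coresets was developed in~\cite{CLSS,CLSSS}. Karnin and Liberty~\cite{KL} use repeated halving and tensor-power features for analytic losses. The disjoint-ball selection in Lemma~\ref{lem:cheap} and the peeling in Lemma~\ref{lem:decomp} are familiar from $k$-center and successive-sampling algorithms. Our contributions are the priced decomposition and the analysis built on it.

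\section{Lower bound}\label{sec:lower}

We prove part 2 of Theorem~\ref{thm:main}. Any $k$ distinct points must all be kept, since a query can vanish on a proper subset while missing another point. This settles $\eps>1/20$, so assume $\eps\le1/20$.

\subsection{Reduction to hard costs}

Say that a query has \emph{margin} $\gamma$ if, at every input point, all centers but one have squared distance at least $1+\gamma$ times the smallest. If
\begin{equation}\label{eq:margin}
\alpha k(1+\gamma)^{-s/2}\le\eps ,
\end{equation}
then $(1-\eps)\operatorname{dist}(x,C)^2\le f_C(x)\le\operatorname{dist}(x,C)^2$ on $X$. An $\eps$-coreset then preserves the hard cost of $C$ up to relative error $4\eps$.

All input weights below equal $1$. For a candidate coreset, put $a_x=w'_x-1$, so $a_x=-1$ on omitted points. Let $\Delta(C)=\sum_xa_x\operatorname{dist}(x,C)^2$ be its signed hard error. We use the following observation twice: if a set of $q$ points has $u$ omissions, then the restriction of $a$ to it has norm at least $\sqrt u\ge u/\sqrt q$.

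\paragraph{The bound $\Omega(k\eps^{-2})$.}
Take $k$ distant translates of $\{e_1,\ldots,e_q\}$, where $q=\lfloor(20\eps)^{-2}\rfloor$, and suppose that at least half the points are omitted. In each copy, place one center at a unit vector parallel to the restriction of $a$. Negating all these vectors changes $\Delta$ by at least $4(kq/2)/\sqrt q=2k\sqrt q$. Both queries have hard cost at most $4kq$, so one has relative error at least $1/(4\sqrt q)>4\eps$. Sufficient separation of the copies ensures \eqref{eq:margin}. Every coreset therefore has more than $kq/2$ points.

\subsection{Construction of the dataset and the queries}

The following is a variant of the construction in~\cite[Section~2]{HHLX}, which builds on~\cite{HLW}. We include the proof because we need the margin.

\begin{proposition}\label{prop:hard}
Let $N\ge2$ and $M,q\ge1$ be integers, let $h=\lceil3\log(2q)\rceil$, and suppose $N^2+M(h+1)\le k$. There is a set of $N^2Mq$ points such that every weighted subset of at most half of them has relative hard error at least $1/(125\sqrt{Nq}\,h^3)$ on some query of margin $1/(16\sqrt N h^3)$.
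\end{proposition}

\begin{proof}
Greedily choose words $b_1,\ldots,b_q\in\{0,1\}^h$ such that any at most four of them are linearly independent over $\mathbb F_2$. Each step excludes at most $q^3<2^h$ words. The dataset consists of $N$ distant translates of the points
\[
x_{j,i,t}=(\sqrt Ne_j,\ e_i,\ b_t,\ \mathbf 1-b_t,\ 0),\qquad j\in[N],\ i\in[M],\ t\in[q],
\]
which all have squared norm $N+1+h$. Fix a copy in which at least half the points are omitted, and call it active. In each other copy, put centers at the $N$ points $(\sqrt Ne_j,0,0,0,0)$. The points of such a copy have squared distance $1+h$ to one center and at least $1+h+2N$ to the rest.

For $\rho\in\{0,1\}^h$ and $\sigma\in\{-1,1\}^{N\times M}$, let $\ell_t=\ip{b_t}{\rho}\in\{0,\ldots,h\}$. For each $i'\in[M]$ and $0\le\ell\le h$, the function
\[
x_{j,i,t}\longmapsto\sqrt N\Bigl(\mathbf 1_{i\ne i'}+\ell^2-2\ell\ell_t+\tfrac14(-1)^\ell\sigma_{ji'}\Bigr)
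\]
is affine, with a nonnegative constant term and a gradient $\beta$ satisfying $|\beta|^2\le6Nh^3$. Place a center at $-\beta/2$ and adjust its last coordinate so that its squared distance to $x_{j,i,t}$ is $4Nh^3$ plus this function. Put any surplus centers far away.

Completing the square shows that the nearest center to $x_{j,i,t}$ is the one indexed by $(i,\ell_t)$, with squared distance
\[
4Nh^3-\sqrt N\ell_t^2+\tfrac14\sqrt N(-1)^{\ell_t}\sigma_{ji}\le8Nh^3 .
\]
Every other squared distance is larger by at least $\sqrt N/2$. This gives the margin, and bounds the total hard cost by $9Nh^3\cdot NMq$.

Replacing $\sigma$ by $-\sigma$ changes $\Delta$ by $\frac12\sqrt N\sum_{j,i}\sigma_{ji}\sum_ta_{j,i,t}(-1)^{\ell_t}$. For uniform $\rho$, the signs $(-1)^{\ell_t}$ are unbiased and four-wise independent. By Lemma~\ref{lem:four}, some $\rho$ satisfies
\[
\sum_{j,i}\Bigl|\sum_ta_{j,i,t}(-1)^{\ell_t}\Bigr|\ge\frac1{\sqrt3}\cdot\frac{NMq}{2\sqrt q}.
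\]
Choose each $\sigma_{ji}$ to be the sign of its inner sum. One of the two queries then has relative error at least $1/(72\sqrt{3Nq}\,h^3)$.
\end{proof}

\subsection{Parameter choice}

Let $\Lambda_0=\log(2k/\eps)$. If $\Gamma=O(\Lambda_0^9)$, the bound $\Omega(k\eps^{-2})$ suffices. Otherwise, for a small constant $c>0$, take
\[
N=\lfloor c\Gamma/\Lambda_0^8\rfloor,\qquad q=\lfloor c/(\eps^2N\Lambda_0^6)\rfloor,\qquad M=\lfloor k/(2h+2)\rfloor .
\]
Then $N\ge2$, $q,M\ge1$, $h\lesssim\Lambda_0$, and $N^2\le k/2$. The error in Proposition~\ref{prop:hard} exceeds $4\eps$. Since $s\ge2\sqrt\Gamma$, the margin $\gamma$ satisfies $s\gamma\gtrsim\Lambda_0/\sqrt c$, which gives \eqref{eq:margin}. Hence every $\eps$-coreset has more than $N^2Mq/2\gtrsim k\eps^{-2}\Gamma/\Lambda_0^{15}$ points. \qed

\section{Upper bound}\label{sec:upper}

In this section, $n$ is the current number of distinct points, $\Lambda=\log n$, and $L=1+\log k$. We also use $f_C$ for tuples of fewer than $k$ centers, with $f_\emptyset=\infty$, and write $g_C=\sqrt{f_C}$. Their elementary properties are collected in Lemma~\ref{lem:basic}. The upper bound follows from a one-round statement.

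\begin{lemma}[One round]\label{lem:round}
There is a constant $c$ such that the following holds for sufficiently large $n\ge k\Lambda^c$. In polynomial time, and with probability $1-O(1/n)$, one can find nonnegative weights on at most $0.9n$ points of $X$ that preserve every $F(C)$ up to relative error
\begin{equation}\label{eq:round}
\Lambda^c\min\bigl\{1+s,\ k^{1/4},\ (n/k)^{1/4}\bigr\}\sqrt{k/n}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:round} until at most $n_0=Ak\eps^{-2}\Gamma\log^A(2k/\eps)$ points remain, where $A$ is a large constant. Since $1+s\asymp(m-1)^{-1}$, the bound \eqref{eq:round} at $n_0$ is an arbitrarily small multiple of $\eps$. At $tn_0$, for $t\ge1$, it is at most $(1+\log t)^ct^{-1/4}$ times that value. The sizes decrease geometrically, so the errors sum to at most $\eps/3$ and the failure probabilities to $O(1/n_0)$.
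\end{proof}

Sections~\ref{sec:decomp}--\ref{sec:error} give a round with error $\Lambda^{O(1)}(1+s)\sqrt{k/n}$, which is all that a fixed fuzzifier requires. Section~\ref{sec:nearhard} gives the other two terms of \eqref{eq:round} when $s>\Lambda$. For $s\le\Lambda$, those terms already follow from the first.

\subsection{A stable decomposition}\label{sec:decomp}

Given $\lambda>0$, a \emph{block} is a nonempty set $B\subseteq X$ with an \emph{anchor} $b\in X$. Define
\[
V(B,b)=\sum_{x\in B}w_x|x-b|^2,\qquad J(B,b)=\bigl(V(B,b)/\lambda\bigr)^{1/m}.
\]
We write $V$ and $J$ when the block is clear. The \emph{price} of a block is $1+J$, and the price of a family of blocks is the sum of their prices.

\begin{lemma}[Cheap partitions]\label{lem:cheap}
Let $Q\subseteq X$, and let $C'$ have $j$ centers, where $1\le j\le k$. Then $Q$ has a partition into blocks of price at most $2j+4L^2\bigl(j^\alpha F_Q(C')/\lambda\bigr)^{1/m}$.
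\end{lemma}

\begin{proof}
Let $r_h(x)$ be the distance from $x$ to its $h$-th nearest center. By Lemma~\ref{lem:basic}(d), each $x$ has a \emph{type} $h\le j$, a power of two, with $r_h(x)^2\le(Lh)^\alpha f_{C'}(x)$.

Scan the points of type $h$ in increasing order of $r_h(x)$. Make $x$ an anchor if its closed ball of radius $r_h(x)$ is disjoint from the balls of all earlier anchors of that type. Otherwise assign it to an anchor whose ball it meets; this anchor is within $2r_h(x)$. Each ball contains at least $h$ centers, so there are at most $j/h$ blocks of type $h$, and at most $2j$ blocks in total.

A block $B$ of type $h_B$ has $V\le4(Lh_B)^\alpha F_B(C')$. Since $\alpha/m+1/m=1$ and $\sum_Bh_B\le Lj$, H\"older's inequality gives
\[
\sum_BJ\le4L\sum_Bh_B^{\alpha/m}\bigl(F_B(C')/\lambda\bigr)^{1/m}\le4L\,(Lj)^{\alpha/m}\bigl(F_Q(C')/\lambda\bigr)^{1/m}.\qedhere
\]
\end{proof}

Call a block $(B,b)$ \emph{stable} if $V=0$, or if all nonempty $Q\subseteq B$ and all $b'\in X$ satisfy
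\begin{equation}\label{eq:stable}
1+J(Q,b')\ge\frac J{4m}\cdot\frac{V(Q,b)}V .
\end{equation}
By summation, the right side is then a lower bound on the price of every partition of $Q$. Set $\delta=4^{-m}$ and $J_0=32m/\delta$. A block is \emph{heavy} if $J\ge J_0$, and \emph{light} otherwise.

\begin{lemma}[Decomposition]\label{lem:decomp}
In polynomial time one can find $0<\lambda\le2\OPT/k$, a family of stable blocks, and a \emph{group} $G_B\subseteq B$ in each block, such that:
\begin{enumerate}
\item[(i)] the groups partition $X$, and each point lies in $O(\Lambda)$ blocks;
\item[(ii)] the family has price $T\lesssim k\Lambda^3$;
\item[(iii)] if $B$ is heavy and $x\in G_B$, then $V(\{y\in B:|y-b|\le|x-b|\},b)\ge\delta V$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{An initial partition.} If $\lambda\ge\OPT/k$, Lemma~\ref{lem:cheap}, applied to a query of cost at most $2\OPT$, gives a partition of $X$ of price at most $10L^2k$. Greedy set cover then finds one of price at most $T_0=10L^2k(1+\ln n)$. Each greedy step takes polynomial time: for a given anchor and cardinality, the cheapest block consists of the uncovered points with smallest $w_x|x-b|^2$.

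A constant-factor hard $k$-means solution~\cite{KMNPSW} and Lemma~\ref{lem:basic}(a) estimate $\OPT>0$ within a factor $O(k^\alpha)$. Start from the resulting lower estimate of $\OPT/k$, and double $\lambda$ until the greedy price is at most $T_0$. This stops with $\lambda\le2\OPT/k$.

\emph{Stabilizing a partition.} For each block with $V>0$, each $b'\in X$, and each integer $1\le i\le T_0$, consider the knapsack problem of maximizing $V(Q,b)$ over $Q\subseteq B$ subject to $V(Q,b')\le\lambda i^m$. Solve it within a factor of two. If the solution satisfies $1+i\le JV(Q,b)/(mV)$, split off $(Q,b')$ as a new block.

The price does not increase, because $(1-u)^{1/m}\le1-u/m$. Each split either increases the number of blocks or, if $Q=B$, lowers the price by at least $1$. So there are at most $n+T_0$ splits.

At termination, \eqref{eq:stable} holds. It is trivial if $J(Q,b')\ge J$. Otherwise, the failed test with $i=\lfloor J(Q,b')\rfloor+1$ gives $2(1+J(Q,b'))\ge1+i>JV(Q,b)/(2mV)$.

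\emph{Peeling.} Add the blocks of the stable partition to the family. For a light block, set $G_B=B$. For a heavy block, sort its points by distance from $b$, let $I_B$ be the longest prefix with $V(I_B,b)\le\delta V$, and set $G_B=B\setminus I_B$. This ensures (iii).

A nonempty $(I_B,b)$ has price at most $1+J/4\le(1+J)/2$. These blocks therefore partition the remaining points at no more than half the previous price. Stabilize this partition and repeat. The process ends after $O(\Lambda)$ stages, with total price at most $2T_0$.
\end{proof}

Stability implies that a few nearby centers cannot concentrate the cost of a heavy block.

\begin{lemma}[Pointwise costs in a heavy block]\label{lem:envelope}
Let $B$ be a heavy block of the family, and let $r=|x-b|>0$ for some $x\in G_B$. If at most $J/J_0$ centers of $C$ lie within $2r$ of $b$, then
\[
f_C(y)\lesssim\Lambda^{2m}\,r^2F_B(C)/V\qquad\text{whenever }|y-b|\le r .
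\]
\end{lemma}

\begin{proof}
Let $C'$ consist of the $j$ centers within $2r$ of $b$, and let $C''$ consist of the others. Put $\mu=\min\{j^{-\alpha},f_{C''}(b)/r^2\}$, where $0^{-\alpha}=\infty$. On the ball $|y-b|\le r$ we have $\frac14\le f_{C''}(y)/f_{C''}(b)\le\frac94$ whenever $C''\ne\emptyset$. Hence $f_C(y)\le9r^2\mu$ there.

Let $I$ be the part of $B$ in this ball, and let $\theta=(\delta/(64mL^2))^m$. Define
\[
Q=\{y\in I:f_{C'}(y)\le\theta|y-b|^2/j^\alpha\},
\]
with $Q=\emptyset$ if $j=0$. For $j\ge1$, Lemma~\ref{lem:cheap} partitions $Q$ at price at most $2j+4L^2\theta^{1/m}J\le\delta J/(8m)$. Stability gives $V(Q,b)\le\delta V/2$, so $V(I\setminus Q,b)\ge\delta V/2$ by (iii).

On $I\setminus Q$, Lemma~\ref{lem:basic}(b) gives $f_C(y)\ge2^{-\alpha}\theta\mu|y-b|^2$. Thus $F_B(C)\gtrsim\theta\mu V$, and $1/\theta\lesssim\Lambda^{2m}$.
\end{proof}

\subsection{Coreset construction}\label{sec:construct}

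One round consists of the following steps.
\begin{enumerate}
\item Compute the decomposition of Lemma~\ref{lem:decomp}, and set $\nu=n/(4T)\ge1$.
\item Freeze each $x\in G_B$ with $w_x|x-b|^2>V/(\nu(1+J))$.
\item Within each group, pair the unfrozen points arbitrarily, leaving at most one unpaired.
\item For each pair $e=(x,y)$, let $t_e=\min\{w_x,w_y\}$ and draw an independent uniform sign $\sigma_e$. Replace $(w_x,w_y)$ by $(w_x+\sigma_et_e,\ w_y-\sigma_et_e)$.
\end{enumerate}
At most $\nu T=n/4$ points are frozen and at most $T\le n/4$ are unpaired, so there are at least $n/4$ pairs. Each pair independently loses a point with probability at least $1/2$. With probability $1-e^{-\Omega(n)}$, at most $0.9n$ points survive.

The cost of a query changes by $\sum_e\sigma_e\xi_e(C)$, where $\xi_e(C)=t_e(f_C(x)-f_C(y))$. The \emph{radius} $r_e=\max\{|x-b|,|y-b|\}$ of a pair satisfies
\begin{equation}\label{eq:small}
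t_er_e^2\le\frac V{\nu(1+J)}\le\frac{\lambda J^\alpha}\nu .
\end{equation}
Below, all costs refer to the weights before the round.

\subsection{Covering the queries}\label{sec:cover}

Let $P=n^{m+2}$. Since $g_C$ is $1$-Lipschitz, $|\xi_e|\le2t_er_e(g_C(x)+g_C(y))$. Also, $\sum_et_er_e^2\le\sum_BV\le\lambda n^m$. By Cauchy--Schwarz, every query with $F(C)>P\lambda$ has error $O(F(C)/n)$, whatever the signs.

We may therefore restrict to \emph{moderate} queries, those with $F(C)\le P\lambda$. They satisfy $g_C(x)\le\sqrt P\,\ell_x$, where $\ell_x=\sqrt{\lambda/w_x}$.

Let $Z=n^{c'}$ for a sufficiently large constant $c'$, and let $1/n\le\eta\le1$. For $a,a'\in[0,\infty]$, write $a\sim_xa'$ if
\[
|a-a'|\lesssim\eta\min\{a,a'\}+\ell_x/Z\qquad\text{or}\qquad\min\{a,a'\}\gtrsim\ell_xZ .
\]
Define $\phi(a)=(\sum_ja_j^{-s})^{-1/s}$, so that $g_C(x)=\phi\bigl((|x-c_j|)_j\bigr)$.

\begin{lemma}[Codes]\label{lem:codes}\leavevmode
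\begin{enumerate}
\item[(a)] The set $[0,\infty]$ splits into $n^{O(1)}$ classes with the following property. For each $x\in X$, two numbers in one class are both at most $\ell_x/Z$, both at least $\ell_xZ$, or within a factor $e^\eta$.
\item[(b)] The space $\R^d$ splits into $\exp(O(\Lambda/\eta^2))$ classes such that $|x-c|\sim_x|x-\tilde c|$ for all $x\in X$ whenever $c$ and $\tilde c$ are in one class.
\item[(c)] Let $C,\tilde C$ be moderate. Suppose $g_C(x)=\phi(a)$ and $g_{\tilde C}(x)=\phi(\tilde a)$, with at most $k$ terms and $a_j\sim_x\tilde a_j$ for all $j$. Then
\begin{equation}\label{eq:close}
|f_C(x)-f_{\tilde C}(x)|\lesssim\eta f_C(x)+\lambda/(n^3w_x).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cut at the numbers $\ell_xe^{i\eta}$, for $x\in X$ and integers $i$ with $|i\eta|\le1+\ln Z$.

(b) Write $c=x_0+uv$, where $x_0$ is a nearest point of $X$, $u\ge0$, and $|v|=1$. Record $x_0$, the class of $u$ from (a), and the class of $v$ from Lemma~\ref{lem:linear} for the unit vectors along $x-x_0$, $x\in X$. We have $|x-c|\ge\max\{u,|x-x_0|/2\}$ and
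\[
|x-c|^2=|x-x_0|^2+u^2-2u\ip{x-x_0}{v}.
\]
If $u$ and $\tilde u$ are within a factor $e^\eta$, the two squared distances therefore differ by $O(\eta)$ times the smaller one. If $u,\tilde u\le\ell_x/Z$, the distances differ by at most $2\ell_x/Z$. If $u,\tilde u\ge\ell_xZ$, so are both distances.

(c) The terms with $a_j,\tilde a_j\gtrsim\ell_xZ$ form at most a fraction $k(O(\sqrt P)/Z)^s\le1/n$ of either sum, since $s\ge2/(m_0-1)$. Deleting them changes both values of $\phi$ by a factor $1+O(1/n)$. Lemma~\ref{lem:basic}(c), applied to the other terms, gives $|g_C(x)-g_{\tilde C}(x)|\lesssim\eta g_C(x)+\ell_x/Z$. Now use $g_C(x),g_{\tilde C}(x)\le\sqrt P\ell_x$ and $Z\ge n^3\sqrt P$.
\end{proof}

\begin{lemma}[Relative deviation]\label{lem:dev}
Assign a set $E(C)$ of pairs to each moderate query, and let $H\ge\Lambda$. Suppose that, for each $\eta\in[1/n,1]$, the moderate queries split into $\exp(O(H/\eta^2))$ classes. Suppose that within a class $E(C)$ is constant and \eqref{eq:close} holds at all its endpoints. Then, with probability $1-n^{-5}$, every moderate $C$ satisfies
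\[
\Bigl|\sum_{e\in E(C)}\sigma_e\xi_e(C)\Bigr|\lesssim\Lambda\sqrt H\Bigl(S(C)+\frac\lambda n\Bigr),
\qquad S(C)^2=\sum_{e=(x,y)\in E(C)}t_e^2\bigl(f_C(x)+f_C(y)\bigr)^2 .
\]
\end{lemma}

\begin{proof}
Fix $\rho=2^i\lambda/n$ with $i\ge0$, and consider the queries with $S(C)\le\rho$. The vectors $(\xi_e(C)\mathbf 1_{e\in E(C)})_e$ have norm at most $\rho$. Two from one class differ by $O(\eta\rho+\sqrt n\,\lambda/n^3)=O(\eta\rho)$. Apply Lemma~\ref{lem:chain}. Since $S(C)\le F(C)\le P\lambda$, only $O(\Lambda)$ values of $i$ are needed.
\end{proof}

The next lemma describes any number of distant centers by a single vector.

\begin{lemma}[Distant centers]\label{lem:far}
Let $R=36(1+s)$, $b\in\R^d$, and $r>0$. There is a map $\Psi$ from the ball $|x-b|\le r$ to a Hilbert space, with $|\Psi(x)|\le|x-b|/(2r)$, that has the following property. For every nonempty tuple $C''$ at distance $D\ge Rr$ from $b$, there is a vector $\zeta$ with $|\zeta|\le1$ such that, on this ball,
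\[
f_{C''}(x)=f_{C''}(b)\bigl(1+\tau\ip{\Psi(x)}\zeta\bigr)^{-\alpha},\qquad\tau=Rr/D .
\]
\end{lemma}

\begin{proof}
Put $y=(x-b)/(Rr)$, $z=(2y,|y|^2)$, and $\kappa=3(1+s)$. Then $|\kappa z|\le|x-b|/(4r)\le1/4$, so $\Psi(x)=\bigoplus_{l\ge1}(\kappa z)^{\otimes l}$ satisfies the norm bound.

For a center $c$ of $C''$, let $D_c=|c-b|$, $\tau_c=Rr/D_c\le\tau\le1$, and $p=(-\tau_c(c-b)/D_c,\ \tau_c^2)$. Then $|p|\le\sqrt2\tau$ and $|x-c|^2=D_c^2(1+\ip zp)$. The binomial series gives
\[
\Bigl(\frac{|x-c|}{D_c}\Bigr)^{-s}=1+\tau\ip{\Psi(x)}{\zeta_c},\qquad
\zeta_c=\frac1\tau\bigoplus_{l\ge1}\binom{-s/2}l\kappa^{-l}p^{\otimes l}.
\]
Since $|\binom{-s/2}l|\le(1+s)^l$, we have $|\zeta_c|^2\le\sum_{l\ge1}(2/9)^l<1$. Let $\zeta$ be the average of the vectors $\zeta_c$, with weights proportional to $D_c^{-s}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}: error analysis}\label{sec:error}

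Let $R=36(1+s)$. For a query $C$ and a block $B$, let $C''_B$ be the tuple left after deleting the $\min\{k,\lfloor J/J_0\rfloor\}$ centers nearest to $b$. No center is deleted for a light block. Let $D_B$ be the distance from $b$ to $C''_B$, with $D_B=\infty$ if this tuple is empty.

A pair in $G_B$ is \emph{calm} if $Rr_e\le D_B$, and \emph{crowded} otherwise. In each group, the set of calm pairs is determined by its largest radius $r_*$, so there are at most $n$ possible sets. We abbreviate $F=F(C)$ and $F_B=F_B(C)$, and use
\[
\lambda\lesssim F/k,\qquad\sum_BF_B\lesssim\Lambda F .
\]

\paragraph{Crowded pairs.}
For a crowded pair, at least $\max\{1,J/J_0\}$ centers lie within $Rr_e$ of $b$. By Lemma~\ref{lem:basic}(a) and \eqref{eq:small}, both endpoints satisfy $t_ef_C\lesssim R^2\lambda/\nu$.

Let $E(C)$ be the set of all crowded pairs, so that $S(C)^2\lesssim R^2\lambda F/\nu$. Classify queries by the calm set of every group and by the class of every center from Lemma~\ref{lem:codes}(b). Lemma~\ref{lem:dev} applies with $H=(k+T)\Lambda$ and bounds the error by
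\begin{equation}\label{eq:crowded}
\Lambda^{3/2}\sqrt{k+T}\,\Bigl(R\sqrt{\lambda F/\nu}+\lambda/n\Bigr)\le\Lambda^{O(1)}RF/\sqrt\nu ,
\end{equation}
up to a constant factor.

\paragraph{Calm pairs in a heavy block.}
Fix a heavy block, and let $E(C)$ be its set of calm pairs. For such a pair, every center within $2r_e$ of $b$ is among the at most $J/J_0$ deleted ones. Lemma~\ref{lem:envelope} and \eqref{eq:small} give $t_ef_C\lesssim\Lambda^{2m}F_B/(\nu J)$ at both endpoints. Hence $S(C)^2\lesssim\Lambda^{2m}F_B^2/(\nu J)$.

Classify queries by $r_*$ and by the classes of the deleted centers. If $C''_B\ne\emptyset$, also apply Lemma~\ref{lem:far} with radius $r_*$, and record two more items:
\begin{itemize}
\item the class of $g_{C''_B}(b)$ from Lemma~\ref{lem:codes}(a);
\item the class of $\tau\zeta$ from Lemma~\ref{lem:linear}, for the vectors $\Psi(x)$ at the calm endpoints.
\end{itemize}
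These determine $g_{C''_B}(x)=g_{C''_B}(b)(1+\ip{\Psi(x)}{\tau\zeta})^{-1/s}$ up to $\sim_x$. Now $g_C(x)$ equals $\phi$ applied to this number and the distances to the deleted centers. So Lemma~\ref{lem:codes}(c) gives \eqref{eq:close}, and Lemma~\ref{lem:dev} applies with $H=J\Lambda$.

The error in this block is at most $\Lambda^{O(1)}(F_B/\sqrt\nu+J\lambda/n)$. Summing over the heavy blocks gives $\Lambda^{O(1)}F/\sqrt\nu$.

\paragraph{Calm pairs in a light block.}
Here $C''_B=C$. Fix the calm set and apply Lemma~\ref{lem:far} with radius $r_*$. Then $\xi_e=\tau f_C(b)\,t_e\bigl(u(x)-u(y)\bigr)$, where
\[
u(x)=\frac{(1+\tau\ip{\Psi(x)}\zeta)^{-\alpha}-1}\tau=-\alpha\int_0^{\ip{\Psi(x)}\zeta}(1+\tau v)^{-\alpha-1}\,dv .
\]
At the endpoints of $e$ we have $|u|\lesssim\alpha r_e/r_*$. Record $\tau$ to within $\eta$, and record the class of $\zeta$ from Lemma~\ref{lem:linear} for the unit vectors along $\Psi(x)$. Within a class, $u$ varies by $O(\eta\alpha r_e/r_*)$.

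Apply Lemma~\ref{lem:chain} with $H=\Lambda$ to the vectors $\bigl(t_e(u(x)-u(y))\bigr)_e$. Since $\tau=Rr_*/D_B$ and $\alpha R=O(1)$, the error is
\[
O\Bigl(\Lambda^{3/2}\,\frac{f_C(b)}{D_B}\Bigl(\sum_{e\text{ calm}}t_e^2r_e^2\Bigr)^{1/2}\Bigr).
\]
We have $t_er_e^2\lesssim\lambda/\nu$ by \eqref{eq:small}, and $f_C(b)\le D_B^2$. Moreover, $f_C\ge f_C(b)/4$ at calm endpoints, so $f_C(b)\sum_et_e\lesssim F_B$. The error is therefore $O(\Lambda^{3/2}\sqrt{\lambda F_B/\nu})$. By Cauchy--Schwarz, the sum over the at most $T$ light blocks is at most $\Lambda^{O(1)}F/\sqrt\nu$.

\paragraph{Conclusion.}
We used Lemmas~\ref{lem:dev} and~\ref{lem:chain} at most $O(n^2)$ times, so all the estimates hold together with probability $1-O(1/n)$. Since $\nu\gtrsim n/(k\Lambda^3)$, the relative error is at most $\Lambda^{O(1)}(1+s)\sqrt{k/n}$.

\subsection{Nearly hard memberships}\label{sec:nearhard}

Suppose now that $s>\Lambda$. Then $k^\alpha=O(1)$, so hard and fuzzy costs agree up to a constant factor. We give a second round for this case, and the algorithm uses whichever of the two has the better bound.

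\paragraph{Construction.}
Take as blocks and groups the clusters of a constant-factor hard $k$-means solution, anchored at its centers. Set $\lambda=\frac1k\sum_BV\lesssim\OPT/k$, and let $\nu$ be a small constant times $n/k$.

Sort each block by distance from its anchor, and let $U_x$ be the sum of $w_y|y-b|^2$ over the points preceding $x$. Freeze $x$ unless
\begin{equation}\label{eq:small2}
w_x|x-b|^2\le\min\Bigl\{\frac\lambda\nu,\ \frac\Lambda\nu\Bigl(U_x+\frac\lambda{n^2}\Bigr)\Bigr\}.
\end{equation}
At most $k\nu$ points violate the first bound. Each violation of the second multiplies $U_x+\lambda/n^2$ by at least $1+\Lambda/\nu$. The total growth within a block is at most $1+kn^2$, and $\nu\ge\Lambda$, so there are $O(\nu)$ such violations per block. Thus at most $n/4$ points are frozen. Pair and round as in Section~\ref{sec:construct}.

Set $R=2\min\{k,\nu\}^{1/4}$ and $D=\operatorname{dist}(b,C)$, and call a pair calm if $Rr_e\le D$. The reduction to moderate queries is unchanged. A crowded pair has a center within $Rr_e$ of $b$, so its endpoints again satisfy $t_ef_C\lesssim R^2\lambda/\nu$. Hence \eqref{eq:crowded} holds with $T=k$. It remains to prove the same bound for calm pairs.

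\paragraph{Calm pairs when $\nu\le k$.}
At a calm endpoint, every distance to a center is within a factor $1\pm r_e/D$ of the corresponding distance from $b$. Hence
\begin{equation}\label{eq:calm}
f_C(x)\asymp f_C(b),\qquad|f_C(x)-f_C(b)|\lesssim f_C(b)\,r_e/D .
\end{equation}
The total error is thus $O(F/R)$ for all signs. This is $O(RF/\sqrt\nu)$ when $\nu\le k$.

\paragraph{Calm pairs when $\nu>k$.}
By \eqref{eq:calm}, the pairs with $r_e<D/n$ contribute $O(F/n)$. In each block, the other calm pairs are those whose radii lie in an interval. Fix one of the at most $n^2$ possible sets and let $r_*$ be its largest radius, so that $Rr_*\le D\le nr_*$. Consider the vectors $(D\,\xi_e/f_C(b))_e$. Their entries are $O(t_er_e)$.

For each center $c$, record whether $|c-b|>Zr_*$. If not, record $|c-b|$ up to a factor $1+\eta/n$, and record the direction of $c-b$ using Lemma~\ref{lem:linear} for the unit vectors along $x-b$. There are $\exp(O(k\Lambda/\eta^2))$ classes.

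The centers beyond $Zr_*$ affect $f_C(b)$ and $f_C(x)$ only by a factor $1+O(n^{-2})$. Within a class, the other distances from $b$ and from the endpoints of $e$ are determined up to a factor $1+O(\eta/n+\eta r_e/D)$. Since $\eta\ge1/n$ and $r_e/D\ge1/n$, the entry for $e$ varies by $O(\eta t_er_e)$. Lemma~\ref{lem:chain} bounds the error in the block by
\[
O\Bigl(\Lambda^{3/2}\sqrt k\,\frac{f_C(b)}D\Bigl(\sum_et_e^2r_e^2\Bigr)^{1/2}\Bigr).
\]

Let $W$ be the weight of the points of $B$ within $r_*$ of $b$. Then $\sum_et_e\le W\lesssim F_B/f_C(b)$. By \eqref{eq:small2}, $t_er_e^2\le(\Lambda/\nu)(Wr_*^2+\lambda/n^2)$. Using $Rr_*\le D$ and $f_C(b)\le D^2$, we obtain
\[
\frac{f_C(b)^2}{D^2}\sum_et_e^2r_e^2\lesssim\frac\Lambda\nu\Bigl(\frac{F_B^2}{R^2}+\frac{\lambda F_B}{n^2}\Bigr).
\]
Summing the errors over the blocks gives $O(\Lambda^2\sqrt{k/\nu}\,F/R)=O(\Lambda^2RF/\sqrt\nu)$, because $R=2k^{1/4}$. There are $O(n^3)$ applications of Lemma~\ref{lem:chain}, so the failure probability is $O(1/n)$.

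In both cases the relative error is at most $\Lambda^{O(1)}\min\{k,n/k\}^{1/4}\sqrt{k/n}$. This completes the proof of Lemma~\ref{lem:round}, and hence of Theorem~\ref{thm:main}. \qed

\appendix
\section{Auxiliary results}

\begin{lemma}[Fuzzy costs]\label{lem:basic}
Let $C$ be a nonempty tuple of at most $k$ centers.
\begin{enumerate}
\item[(a)] We have $f_C(x)\ge k^{-\alpha}\operatorname{dist}(x,C)^2$. If $j\ge1$ centers lie within $r$ of $x$, then $f_C(x)\le r^2/j^\alpha$.
\item[(b)] If $C$ is split into $C'$ and $C''$, then $2^{-\alpha}\min\{f_{C'},f_{C''}\}\le f_C\le\min\{f_{C'},f_{C''}\}$.
\item[(c)] The function $\phi(a)=(\sum_ja_j^{-s})^{-1/s}$ is monotone and homogeneous, and $\phi(a+t\mathbf 1)\le\phi(a)+t$ for $t\ge0$. In particular, $g_C$ is $1$-Lipschitz.
\item[(d)] Let $r_h$ be the distance from $x$ to its $h$-th nearest center. Some power of two $h$ satisfies $r_h^2\le(Lh)^\alpha f_C(x)$.
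\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from the formula for $f_C$ and $s\alpha=2$. For (c), we have $\phi\le a_j$ for each $j$, so $\sum_j\partial_j\phi=\sum_j(\phi/a_j)^{s+1}\le\sum_j(\phi/a_j)^s=1$. For (d), $\sum_jr_j^{-s}\le\sum_hhr_h^{-s}$, where $h$ ranges over at most $L$ powers of two.
\end{proof}

\begin{lemma}[Linear covers, cf.~\cite{Zhang}]\label{lem:linear}
Let $z_1,\ldots,z_n$ lie in the unit ball of a Hilbert space, and let $0<\eta\le1$. The unit ball splits into at most $(2n+1)^{\lceil4/\eta^2\rceil}$ classes, on each of which every $\ip{z_i}\cdot$ varies by at most $\eta$.
\end{lemma}
\begin{proof}
Given $v$, start from $v'=0$. While some $|\ip{z_i}{v-v'}|$ exceeds $\eta/2$, add $\pm\eta z_i/2$ to $v'$, using the sign of this inner product. Each step lowers $|v-v'|^2$ by at least $\eta^2/4$. Classify $v$ by the sequence of steps.
\end{proof}

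\begin{lemma}[Dudley's chaining bound]\label{lem:chain}
Let $\mathcal V$ be a set of vectors of dimension at most $n$ and norm $O(\rho)$, and let $H\ge\Lambda=\log n$. Suppose that, for each $\eta\in[1/n,1]$, the set splits into $\exp(O(H/\eta^2))$ classes of diameter $O(\eta\rho)$. For independent uniform signs $\sigma$, with probability $1-n^{-6}$,
\[
\sup_{v\in\mathcal V}|\ip\sigma v|\lesssim\Lambda\sqrt H\rho .
\]
\end{lemma}
\begin{proof}
Let $v_i$ be a fixed representative of the class of $v$ at $\eta=2^{-i}$, for $0\le i\le\lfloor\log n\rfloor$, and let $v_{-1}=0$. There are $\exp(O(4^iH))$ possible differences $v_i-v_{i-1}$, each of norm $O(2^{-i}\rho)$. By Hoeffding's inequality and a union bound, with probability $1-n^{-6}$ all of them have inner product $O(\sqrt H\rho)$ with $\sigma$. The remainder after the last level contributes $O(\sqrt n\cdot\rho/n)$.
\end{proof}

\begin{lemma}[Fourth-moment bound, cf.~\cite{Berger}]\label{lem:four}
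If $\chi_1,\ldots,\chi_q$ are unbiased four-wise independent signs and $a\in\R^q$, then $\mathbb E|\ip a\chi|\ge|a|/\sqrt3$.
\end{lemma}
\begin{proof}
The variable $Y=\ip a\chi$ satisfies $\mathbb EY^2=|a|^2$ and $\mathbb EY^4\le3|a|^4$. H\"older's inequality gives $\mathbb EY^2\le(\mathbb E|Y|)^{2/3}(\mathbb EY^4)^{1/3}$.
\end{proof}

\end{document}
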